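\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sv}{\mathbb{S}}
\newcommand{\uan}{\mathbf{U}_n^-}
\newcommand{\ukn}{\mathbf{U}_{\mathbb{K},n}^-}
\newcommand{\La}{\Lambda^\infty}
\newcommand{\LL}{\mathcal{L}_\Lambda}
\newcommand{\vac}{|0\rangle}
\newcommand{\m}{\mathbf{m}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\x}{\mathrm{x}}
\newcommand{\ep}{\epsilon}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\newcommand{\fin}{\hfill$\blacksquare$\par\medskip}

\newtheorem*{theo}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
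\numberwithin{lem}{section}

\begin{document}
\title{A norm inequality for the cyclic Hall algebra\\
and the canonical basis of the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{0.1 Introduction.} At a root of unity, the simple characters of quantum $\mathfrak{sl}_k$ are expressed through affine Kazhdan-Lusztig polynomials by a formula of Lusztig. Varagnolo and Vasserot \cite{VV} reduced this formula to a comparison of two canonical bases. One is the intersection cohomology basis $\{\bb_\m\}$ of the Hall algebra $\uan$ of the cyclic quiver with $n$ vertices. The other is the basis $\{\bb^+_\lambda\}$ of the Fock space $\La$ constructed by Leclerc and Thibon \cite{LT}. They conjectured that
$$\bb_{\m(\lambda)}\vac=\bb^+_\lambda$$
for every partition $\lambda$, where $\vac$ is the vacuum and $\m(\lambda)$ is the multisegment formed by the rows of $\lambda$. This is the main theorem of Schiffmann's paper \cite{S}. His proof splits off a central subalgebra of $\uan$, identifies it with the bialgebra of symmetric functions, and locates the Schur functions in the crystal lattice. It uses the crystal of $\uan$ \cite{LTV}, the theory of canonical bases for $\hat{\mathfrak{sl}}_n$, the Heisenberg action of \cite{KMS}, results of \cite{LT2} on that action, and a dimension estimate for varieties of extensions.

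We give a short proof which needs none of these. It rests on the inequality
$$(u\vac,u\vac)\leq (u,u),\qquad u\in\uan .$$
Here the partitions are orthonormal in $\La$, the form on the right is Green's, and the parameter $v$ is a positive infinitesimal. For $u=\bb_{\m(\lambda)}$ the right side is $1+O(v)$. The coefficient of $|\lambda\rangle$ already contributes $1$ to the left side, so all other coefficients vanish at $v=0$, and the theorem follows. To get the inequality, we show that $u\vac$ is an orthogonal projection of a vector of $\La\otimes\uan$ with the same norm as $u$. This comes down to one commutation relation between the semisimple generators and their adjoints, which we check by induction on the number of rows. We take from the literature only Green's theorem \cite{G} and the basic properties of the two bases and of the action found in \cite{LT}, \cite{VV}. They are stated in Sections 1 and 3.1. The center of $\uan$ and the higher level Fock spaces, also studied in \cite{S}, are not considered here.

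Several ideas below have earlier sources. The use of a positive form to detect a crystal lattice goes back to Kashiwara \cite{K} and Lusztig \cite{L}. The two relations in Section 2 are forms of the defining relations of the Heisenberg and Drinfeld doubles of $\uan$ (for the latter see \cite{DDF}), and Lemma 2.2 is an explicit case of the coaction of one double on the other (see \cite{Lu}, \cite{La}). The closest result to our Proposition 2.4 is due to Deng and Xiao \cite{DX}, who make $\La$ a module over the Drinfeld double. Their construction depends on the structure theorem of \cite{S} and on \cite{KMS}, and we do not use it. Stroppel and Webster \cite{SW} categorify $\uan$ and $\La$ by quiver Schur algebras and their cyclotomic quotients. Our inequality may be seen as a numerical counterpart of the passage to such a quotient.

\paragraph{0.2 Notations.} Put $\Sv=\Q[v]$, $\A=\Q[v,v^{-1}]$ and $\K=\Q(v)$. The objects of \cite{VV} and \cite{S} are obtained from ours by extending scalars from $\Q$ to $\mathbb{C}$. We make $\K$ an ordered field: a nonzero element is positive if its Laurent expansion at $v=0$ has a positive lowest coefficient.

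Let $n>1$ and $I=\Z/n\Z$. The standard basis of $\Z^I$ is $(\ep_i)$, and integer subscripts in $\ep_j$ or in $a_j$, $a\in\Z^I$, are read modulo $n$. Set
$$\eu{a}{b}=\sum_{i\in I}a_i(b_i-b_{i+1}),\qquad a\cdot b=\eu{a}{b}+\eu{b}{a}.$$
Thus $\eu{a}{\ep_j}=a_j-a_{j-1}=-\eu{\ep_{j-1}}{a}$. Put $\pi_a=\prod_{i\in I}\prod_{r=1}^{a_i}(1-v^{2r})^{-1}$ if $a\in\N^I$, and $\pi_a=0$ otherwise. Then
\begin{equation}\label{E:pi}
\pi_{a-\ep_j}=(1-v^{2a_j})\,\pi_a,\qquad a\in\Z^I.
\end{equation}
We write $[i;l)$ for the cyclic segment of length $l\geq1$ starting at $i\in I$, $\mathcal{M}$ for the set of multisegments $\m=\sum m_{i,l}[i;l)$, and $\Pi$ for the set of partitions. For $\lambda\in\Pi$ let $\m(\lambda)=\sum_k[1-k;\lambda_k)$.

\section{The Hall algebra and the Fock space.}

\paragraph{1.1} Our conventions are those of \cite{VV}, Section 3. Let $\F$ be a field with $q^2$ elements. For $d\in\N^I$, the group $G_d=\prod_i GL_{d_i}(\F)$ acts on the set $E_d$ of nilpotent representations of the quiver $i\to i+1$ on an $I$-graded space $\F^d$ of dimension $d$. The orbits $O_\m$ are labelled by the multisegments of dimension $d$. Let $\f_\m$ be $q^{-\dim O_\m}$ times the characteristic function of $O_\m$, and let $\f_d$ be the characteristic function of $\{0\}\subset E_d$. For invariant functions $f,g,h$ on $E_a,E_b,E_{a+b}$ put
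\begin{align*}
(fg)(x)&=q^{\eu{b}{a}-2\sum_i a_ib_i}\sum_N f(x_{|N})\,g(x_{|\F^{a+b}/N}),\\
(\Delta_{a,b}h)(y,z)&=q^{\eu{b}{a}}\sum_x h(x).
\end{align*}
The first sum is over the $x$-stable graded subspaces $N$ of dimension $a$. The second is over the $x$ which preserve one fixed graded subspace of dimension $a$, and induce $y$ on it and $z$ on the quotient. In the basis $(\f_\m)$ these operations are the specializations at $v=q^{-1}$ of a product and a coproduct $\Delta=\sum\Delta_{a,b}$ on $\uan=\bigoplus_\m\A\f_\m$. Set $\ukn=\uan\otimes_\A\K$. By definition,
\begin{equation}\label{E:delta}
\Delta(\f_b)=\sum_c v^{-\eu{b-c}{c}}\,\f_c\otimes\f_{b-c}.
\end{equation}
Here and below, $\f_a=0$ if $a\notin\N^I$. The elements $\f_a$ generate $\uan$ (\cite{VV}, Proposition 3.5). Green's theorem (\cite{G}; see \cite{VV}, Section 3.4) says that $\Delta$ is multiplicative for the product
\begin{equation}\label{E:green}
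(u_1\otimes u_2)(u_3\otimes u_4)=v^{-\deg u_2\cdot\deg u_3}\,u_1u_3\otimes u_2u_4.
\end{equation}

\paragraph{1.2} We normalize Green's form as follows. Distinct degrees are orthogonal, and in degree $d$
$$(f,g)=q^{2\sum_i d_i^2}\,|G_d|^{-1}\sum_{x\in E_d}f(x)g(x).$$
If $M\in O_\m$, then $(\f_\m,\f_\m)=|\mathrm{End}\,M|/|\mathrm{Aut}\,M|$, and $\mathrm{End}\,M$ modulo its radical is a product of matrix algebras of sizes $m_{i,l}$. So the generic form is
\begin{equation}\label{E:form}
(\f_\m,\f_{\m'})=\delta_{\m,\m'}\prod_{i,l}\prod_{r=1}^{m_{i,l}}(1-v^{2r})^{-1}.
\end{equation}
It is positive definite on $\ukn$, and $(\f_a,\f_a)=\pi_a$. Tensor products always carry the product form. Since $\F^{a+b}$ has $q^{-2\sum_i a_ib_i}|G_{a+b}|/|G_a\times G_b|$ graded subspaces of dimension $a$, we have
\begin{equation}\label{E:adj}
(fg,h)=(f\otimes g,\Delta h).
\end{equation}

\paragraph{1.3} The canonical basis element $\bb_\m$ is defined by the intersection cohomology of $\overline{O}_\m$ (\cite{VV}, Section 3.5). It is fixed by the bar involution of $\uan$, and $\bb_\m-\f_\m$ is a $v\Sv$-linear combination of the $\f_{\m'}$ with $O_{\m'}\subset\overline{O}_\m\setminus O_\m$. By (\ref{E:form}),
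\begin{equation}\label{E:almost}
(\bb_\m,\bb_{\m'})\in\delta_{\m,\m'}+v\Q[[v]].
\end{equation}

\paragraph{1.4} Let $\Lambda$ be the $\K$-vector space with orthonormal basis $|\ii\rangle$, where $\ii=(i_1>i_2>\cdots)$ runs over the sequences of integers with $i_k=i_{k+1}+1$ for large $k$. The \textit{length} of $\ii$ is the least $\ell\geq0$ such that this equality holds for all $k>\ell$. To $\lambda\in\Pi$ we attach the sequence $i_k=\lambda_k+1-k$, whose length is the number of rows of $\lambda$. The Fock space is $\La=\bigoplus_\lambda\A|\lambda\rangle\subset\Lambda$, and $\vac$ corresponds to the empty partition. Define operators on $\Lambda$ by
\begin{equation}\label{E:fock}
\f_a|\ii\rangle=\sum_J v^{N(J)}|\ii+1_J\rangle,\qquad
N(J)=\sum_{k<l,\;k\notin J,\;l\in J}\eu{\ep_{i_l}}{\ep_{i_k}}.
\end{equation}
Here $\ii+1_J$ is obtained by adding $1$ to the entries $i_l$, $l\in J$. The sum is over the finite sets $J$ such that $\sum_{l\in J}\ep_{i_l}=a$ and $\ii+1_J$ is strictly decreasing.

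On $\La$ this is the Varagnolo-Vasserot action of $\uan$. Indeed, by \cite{VV}, Sections 6.1 and 6.2, the element $\f_a$ sends $|\ii\rangle$ to $\sum_d v^{N_d}F_d|\ii\rangle$, where $d$ runs over the finitely supported functions $\Z\to\N$ which reduce to $a$ modulo $n$, and
$$N_d=\sum_{j<p,\;j\equiv p}d_j\big((d_{p+1}-d_p)+(s_p-s_{p+1})\big),\qquad F_d=\cdots F_j^{(d_j)}F_{j+1}^{(d_{j+1})}\cdots.$$
Here $s$ is the characteristic function of $\{i_1,i_2,\ldots\}$, and the generator $F_j$ of $\mathfrak{sl}_\infty$ changes an entry $j$ into $j+1$ if possible and gives zero otherwise. The nonzero terms are those where $d$ is the characteristic function of $\{i_l,\;l\in J\}$ with $J$ as above. Then $s-d$ is the characteristic function of the unmoved entries. It vanishes at $j+1$ when $d_j=1$, so $N_d=N(J)$. The same action is described by semi-infinite wedges in \cite{VV}, Section 10, and in \cite{S}.

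Finally, for $c\in\N^I$ put
\begin{equation}\label{E:k}
\kk_c|\ii\rangle=v^{\eu{c}{\ep_{i_1}+\cdots+\ep_{i_r}}+c_{i_{r+1}}}|\ii\rangle,
\end{equation}
where $r$ is at least the length of $\ii$. The exponent does not depend on $r$. Since $\eu{c}{\ep_{j+1}-\ep_j}=-c\cdot\ep_j$, we have
\begin{equation}\label{E:weight}
\kk_0=1,\qquad \kk_b\kk_c=\kk_{b+c},\qquad \kk_c\f_b=v^{-b\cdot c}\,\f_b\kk_c.
\end{equation}

\section{A norm inequality for $\uan$.}

\paragraph{2.1} By an \textit{$\f$-space} we mean a $\K$-vector space with a positive definite symmetric bilinear form and operators $\f_a$, $a\in\N^I$, which have adjoints $\e_a$ and satisfy $\f_0=1$. No other relation is imposed. We set $\e_a=\f_a=0$ for $a\notin\N^I$. On any $\f$-space define, for $a,b\in\N^I$,
$$R_{a,b}=\sum_{c\in\N^I}\pi_c\,v^{-\eu{a-c}{b}-\eu{b-c}{a}}\,\f_{b-c}\e_{a-c},\qquad H_{a,b}=\e_a\f_b-R_{a,b}.$$
Left multiplication makes $\ukn$ an $\f$-space.

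\begin{lem}\label{L:U} All the operators $H_{a,b}$ vanish on $\ukn$.
\end{lem}
\noindent\textit{Proof.} Write $\Delta u=\sum u'\otimes u''$ with homogeneous factors. By (\ref{E:adj}) we have $\e_au=\sum(u',\f_a)u''$. Hence (\ref{E:delta}) and (\ref{E:green}) give
$$\e_a(\f_bu)=\sum_c\sum v^{-\eu{b-c}{c}-(b-c)\cdot(a-c)}\,(\f_cu',\f_a)\,\f_{b-c}u'',$$
since only the $u'$ of degree $a-c$ contribute. By (\ref{E:adj}) and (\ref{E:delta}) again, $(\f_cu',\f_a)=v^{-\eu{a-c}{c}}\pi_c\,(u',\f_{a-c})$. The exponents add up to $-\eu{a-c}{b}-\eu{b-c}{a}$.\fin

\paragraph{2.2} Call an $\f$-space $X$ \textit{weighted} if it also carries self-adjoint operators $\kk_c$ satisfying (\ref{E:weight}). On such a space put
$$L_{a,b}=\sum_{c\in\N^I}\pi_c\,v^{-\eu{c}{a+b-2c}}\,\kk_c\e_{a-c}\f_{b-c}\kk_c,\qquad D_{a,b}=L_{a,b}-R_{a,b}.$$
If $X$ is weighted and $Y$ is any $\f$-space, then $X\otimes Y$ is an $\f$-space with
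\begin{equation}\label{E:tensor}
\f_b=\sum_\beta v^{-\eu{\beta}{b-\beta}}\,\f_{b-\beta}\kk_\beta\otimes\f_\beta,\qquad
\e_a=\sum_\alpha v^{-\eu{\alpha}{a-\alpha}}\,\kk_\alpha\e_{a-\alpha}\otimes\e_\alpha.
\end{equation}
The next lemma is a comparison of exponents, carried out in Section 4.1.

\begin{lem}\label{L:tensor} On $X\otimes Y$ we have
$$H_{a,b}=\sum v^{-\eu{\alpha}{A}-\eu{\beta}{B}}\Big(\kk_\alpha\e_A\f_B\kk_\beta\otimes H_{\alpha,\beta}+v^{-\alpha\cdot\beta}\,\kk_\alpha D_{A,B}\kk_\beta\otimes\f_\beta\e_\alpha\Big),$$
the sum being over all decompositions $a=A+\alpha$, $b=B+\beta$ in $\N^I$.
\end{lem}

\paragraph{2.3} We use two weighted spaces. One is $\Lambda$. The other is the vector representation $V$, with orthonormal basis $\x_j$, $j\in\Z$, and
$$\f_a\x_j=\delta_{a,0}\,\x_j+\delta_{a,\ep_j}\,\x_{j+1},\qquad \kk_c\x_j=v^{\eu{c}{\ep_j}}\x_j.$$

\begin{lem}\label{L:D} Let $a,b\in\N^I$.
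\begin{enumerate}
\item[i)] The operator $D_{a,b}$ vanishes on $V$.
\item[ii)] If $\ii$ and $\jj$ have length $0$, then $(D_{a,b}|\ii\rangle,|\jj\rangle)=0$.
\end{enumerate}
\end{lem}
\noindent\textit{Proof.} Put $t=v^2$.

i) The vector $D_{a,b}\x_j$ is a combination of $\x_{j-1},\x_j,\x_{j+1}$, and $D_{a,b}$ is adjoint to $D_{b,a}$. So it is enough to look at the coefficients of $\x_{j+1}$ and $\x_j$. The coefficient of $\x_{j+1}$ in $L_{a,b}\x_j$ and in $R_{a,b}\x_j$ is zero unless $b=a+\ep_j$. In that case only $c=a$ contributes, and both coefficients equal $\pi_av^{a_{j+1}-a_j}$. The coefficient of $\x_j$ is zero in both unless $a=b$, and
$$(L_{a,a}\x_j,\x_j)=t^{a_j-a_{j-1}}\pi_a+\pi_{a-\ep_j},\qquad
(R_{a,a}\x_j,\x_j)=\pi_a+t^{a_j-a_{j-1}}\pi_{a-\ep_{j-1}}.$$
By (\ref{E:pi}), both are equal to $\pi_a(1+t^{a_j-a_{j-1}}-t^{a_j})$.

ii) Our operators change only finitely many entries, so we may assume $\ii=\jj=(s,s-1,\ldots)$. As $\e_d|\ii\rangle=0$ for $d\neq0$, we have $(R_{a,b}|\ii\rangle,|\ii\rangle)=\delta_{a,b}\pi_a$. By (\ref{E:fock}), $\f_d|\ii\rangle$ is zero unless $d=\ep_s+\cdots+\ep_{s-r+1}$ for some $r\geq0$, and it is then the basis vector obtained by raising the first $r$ entries. Hence $(L_{a,b}|\ii\rangle,|\ii\rangle)=0$ for $a\neq b$. For $a=b$ the terms which contribute are those with $c=c(r):=a-(\ep_s+\cdots+\ep_{s-r+1})$. For such a $c$ we have $\eu{c}{a-c}=c_s-c_{s-r}$ and $\kk_c|\ii\rangle=v^{c_s}|\ii\rangle$. Therefore, by (\ref{E:pi}),
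$$(L_{a,a}|\ii\rangle,|\ii\rangle)=\sum_{r\geq0}t^{\,c(r)_{s-r}}\,\pi_{c(r)}=\sum_{r\geq0}\big(\pi_{c(r)}-\pi_{c(r+1)}\big)=\pi_a.$$
\fin

\paragraph{2.4} Consider the $\f$-space $W=\Lambda\otimes\ukn$.

\begin{prop} All the operators $H_{a,b}$ vanish on $W$.
\end{prop}
\noindent\textit{Proof.} Define the length of a basis vector $|\ii\rangle\otimes\f_\m$ to be that of $\ii$, and let $W_\ell$ be the span of the basis vectors of length at most $\ell$. We prove that $(H_{a,b}y,z)=0$ for all $a,b$ and all basis vectors $y,z$, by induction on the larger $\ell$ of their two lengths. The case $\ell=0$ follows from Lemmas \ref{L:U}, \ref{L:tensor} and \ref{L:D} ii). Assume $\ell\geq1$.

By splitting off the first entry of $\ii$, we identify $W$ isometrically with a subspace of $V\otimes W$. Then $W_\ell\subset V\otimes W_{\ell-1}$. Call $(i_1,i_2)$ the \textit{head} of a basis vector $\x_{i_1}\otimes|i_2,i_3,\ldots\rangle\otimes\f_\m$ of $V\otimes W$. The subspace $W$ is spanned by those with $i_1>i_2$. Let $P$ be the orthogonal projection onto $W$, and let $P_j$ be the orthogonal projection onto the span of the basis vectors with head $(j,j)$.

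We put a hat on the operators of the $\f$-space $V\otimes W$. By (\ref{E:tensor}),
\begin{equation}\label{E:rec}
\begin{split}
\hat\f_a(\x_j\otimes w)&=v^{\eu{a}{\ep_j}}\x_j\otimes\f_aw+\x_{j+1}\otimes\f_{a-\ep_j}w,\\
\hat\e_a(\x_j\otimes w)&=v^{\eu{a}{\ep_j}}\x_j\otimes\e_aw+\x_{j-1}\otimes\e_{a-\ep_{j-1}}w.
\end{split}
\end{equation}
On $W$ we have $\f_a=P\hat\f_a$. To see this, insert (\ref{E:fock}) and (\ref{E:k}) into (\ref{E:tensor}): the sets $J$ with $1\notin J$ give the first term of (\ref{E:rec}), and those with $1\in J$ give the second. Taking adjoints, we also have $\e_a=P\hat\e_a$ on $W$.

By Lemma \ref{L:tensor}, Lemma \ref{L:D} i) and the induction hypothesis, $(\hat H_{a,b}y,z')=0$ for every $z'\in V\otimes W_{\ell-1}$. So it suffices to find such a $z'$ with
\begin{equation}\label{E:goal}
(\f_by,\f_az)=(\hat\f_by,\hat\f_az'),\qquad(\e_by,\e_az)=(\hat\e_by,\hat\e_az')\qquad\text{for all }a,b,
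\end{equation}
for then $(H_{a,b}y,z)=(\hat H_{a,b}y,z')$.

The operators $\hat\f_b$ raise each entry by $0$ or $1$, and the $\hat\e_b$ lower each entry by $0$ or $1$. Thus, if $y$ has head $(j,j-1)$, then
$$\hat\f_by=\f_by+P_j\hat\f_by,\qquad\hat\e_by=\e_by+P_{j-1}\hat\e_by.$$
If the head of $y$ is not of this form, then $\hat\f_by=\f_by$ and $\hat\e_by=\e_by$. The same holds for $z$. Hence $z'=z$ satisfies (\ref{E:goal}), except possibly when $y$ and $z$ have the same head $(j,j-1)$.

In that case neither has length $1$, so $\ell\geq2$. Write $z=\x_j\otimes\x_{j-1}\otimes w$, where $w\in W_{\ell-2}$ has first entry at most $j-2$, and set
$$z^\circ=\x_{j-1}\otimes\x_j\otimes w\in V\otimes W_{\ell-1}.$$
Applying (\ref{E:rec}) twice, we find
\begin{align*}
P_j\hat\f_az&=v^{\eu{a}{\ep_j}}\,\xi,& P_j\hat\f_az^\circ&=v^{\eu{a-\ep_{j-1}}{\ep_j}}\,\xi,\\
P_{j-1}\hat\e_az&=v^{\eu{a-\ep_{j-1}}{\ep_{j-1}}}\,\eta,& P_{j-1}\hat\e_az^\circ&=v^{\eu{a}{\ep_{j-1}}}\,\eta,
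\end{align*}
where $\xi=\x_j\otimes P(\x_j\otimes\f_{a-\ep_{j-1}}w)$ and $\eta=\x_{j-1}\otimes P(\x_{j-1}\otimes\e_{a-\ep_{j-1}}w)$. Since $n>1$, we have $\eu{\ep_{j-1}}{\ep_j}=-1$ and $\eu{\ep_{j-1}}{\ep_{j-1}}=1$. So in each line the first vector is $v^{-1}$ times the second. Moreover, $(j,j)$ is the only head which can occur in both $\hat\f_by$ and $\hat\f_az^\circ$. Therefore
$$(\hat\f_by,\hat\f_az)-(\f_by,\f_az)=(P_j\hat\f_by,P_j\hat\f_az)=v^{-1}(\hat\f_by,\hat\f_az^\circ).$$
The only head which can occur in both $\hat\e_by$ and $\hat\e_az^\circ$ is $(j-1,j-1)$, so the same equalities hold with $\e$ and $P_{j-1}$ in place of $\f$ and $P_j$. Thus $z'=z-v^{-1}z^\circ$ satisfies (\ref{E:goal}).\fin

\paragraph{2.5} We can now compare the two norms.

\begin{theo} For every $u\in\ukn$ we have $(u\vac,u\vac)\leq(u,u)$.
\end{theo}
\noindent\textit{Proof.} Let $Y$ be an $\f$-space on which all $H_{a,b}$ vanish. Let $y\in Y$ satisfy $(y,y)=1$ and $\e_ay=0$ for $a\neq0$. Then the scalar products
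$$(\f_{a^1}\cdots\f_{a^r}y,\;\f_{b^1}\cdots\f_{b^s}y)=(y,\;\e_{a^r}\cdots\e_{a^1}\f_{b^1}\cdots\f_{b^s}y)$$
do not depend on the pair $(Y,y)$. Indeed, the relations $\e_a\f_b=R_{a,b}$ move all the $\e$'s to the right of all the $\f$'s, and a monomial so ordered contributes $1$ if all its indices are zero and $0$ otherwise. By Lemma \ref{L:U} and Proposition 2.4, this applies to $1\in\ukn$ and to $\vac\otimes1\in W$.

Write $u$ as a noncommutative polynomial in the generators $\f_a$, and let $w\in W$ be the result of applying the same polynomial to $\vac\otimes1$. Then $(w,w)=(u,u)$. By (\ref{E:tensor}) we have $w=u\vac\otimes1+w'$, where the second tensor factors of $w'$ have nonzero degree. The two summands are orthogonal, so
$$(u,u)=(u\vac,u\vac)+(w',w')\geq(u\vac,u\vac).$$
\fin

For example, take $n=2$ and $u=\f_{\ep_0+\ep_1}$. Then $w=|(1,1)\rangle\otimes1+v\,|(1)\rangle\otimes\f_{\ep_1}+v\,\vac\otimes u$, and the equality $(w,w)=(u,u)$ reads
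$$1+\frac{v^2}{1-v^2}+\frac{v^2}{(1-v^2)^2}=\frac{1}{(1-v^2)^2}.$$

\section{Proof of Schiffmann's theorem.}

\paragraph{3.1} Put $\LL=\bigoplus_\lambda\Sv|\lambda\rangle$ and $\bb_\lambda=\bb_{\m(\lambda)}$, and let $<$ be the dominance order. The Fock space carries the semilinear involution of \cite{LT}, and $\bb^+_\lambda$ is its unique fixed vector in $|\lambda\rangle+\bigoplus_{\mu<\lambda}v\Sv|\mu\rangle$. The $\bb^+_\lambda$ form an $\Sv$-basis of $\LL$. Expanding in this basis, we see that
\begin{equation}\label{E:unique}
\xi\in v\LL\ \text{ and }\ \overline{\xi}=\xi\quad\Longrightarrow\quad\xi=0.
\end{equation}
We need two facts due to Varagnolo and Vasserot, both of which are also taken as known in \cite{S}. First, $\overline{u\vac}=\overline{u}\vac$ for all $u\in\uan$ (\cite{VV}, Theorem 6.3 and its proof in Section 10.1). Second, $\f_{\m(\lambda)}\vac-|\lambda\rangle$ lies in $\bigoplus_{\mu<\lambda}\A|\mu\rangle$, and so does $\f_\m\vac$ whenever $O_\m\subset\overline{O}_{\m(\lambda)}\setminus O_{\m(\lambda)}$ (\cite{VV}, Section 9.2). By Section 1.3 they give
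\begin{equation}\label{E:VV}
\overline{\bb_\m\vac}=\bb_\m\vac,\qquad\bb_\lambda\vac\in|\lambda\rangle+\bigoplus_{\mu<\lambda}\A|\mu\rangle.
\end{equation}

\begin{theo} Let $n>1$.
\begin{enumerate}
\item[i)] The equality $\bb_\lambda\vac=\bb^+_\lambda$ holds for every partition $\lambda$.
\item[ii)] If $\m\in\mathcal{M}$ is not of the form $\m(\lambda)$, then $\bb_\m\vac=0$.
\end{enumerate}
\end{theo}
\noindent Part i) is Theorem 3.1 of \cite{S}. Part ii) is a known complement (compare \cite{M}, Section 10), which the inequality also gives.

\paragraph{3.2}\textit{Proof of Theorem 3.1.} i) Write $\bb_\lambda\vac=|\lambda\rangle+\sum_{\mu<\lambda}c_\mu|\mu\rangle$ with $c_\mu\in\A$. By Theorem 2.5 and (\ref{E:almost}),
$$c_\mu^2\leq\sum_{\nu<\lambda}c_\nu^2\leq(\bb_\lambda,\bb_\lambda)-1\in v\Q[[v]].$$
If $c_\mu$ had a nonzero term of degree $\leq0$, the lowest term of $c_\mu^2$ would be positive and of degree $\leq0$, contradicting this inequality. So all $c_\mu$ lie in $v\Sv$. Hence $\bb_\lambda\vac-\bb^+_\lambda$ belongs to $v\LL$, and it is zero by (\ref{E:VV}) and (\ref{E:unique}).

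ii) Fix $\lambda\in\Pi$ and let $c\in\A$ be the coefficient of $|\lambda\rangle$ in $\bb_\m\vac$. From $c^2\leq(\bb_\m,\bb_\m)\in\Q[[v]]$ we get $c\in\Sv$. Put $\gamma=c(0)$ and $u=\bb_\lambda+\gamma\bb_\m$. Theorem 2.5 gives $(1+\gamma c)^2\leq(u,u)$. At $v=0$ this becomes $(1+\gamma^2)^2\leq1+\gamma^2$ by (\ref{E:almost}), so $\gamma=0$. Thus $\bb_\m\vac\in v\LL$, and we conclude as in i).\fin

\section{Appendix}

\paragraph{4.1}\textit{Proof of Lemma \ref{L:tensor}.} Throughout, $A=a-\alpha$, $B=b-\beta$ and
$$N=-\eu{\alpha}{A}-\eu{\beta}{B}-\alpha\cdot\beta.$$
By (\ref{E:tensor}), on $X\otimes Y$ we have
$$\e_a\f_b=\sum_{\alpha,\beta}v^{-\eu{\alpha}{A}-\eu{\beta}{B}}\,\kk_\alpha\e_A\f_B\kk_\beta\otimes(H_{\alpha,\beta}+R_{\alpha,\beta}).$$
Expand $R_{\alpha,\beta}$, and in its term of index $c$ replace $(\alpha,\beta)$ by $(\alpha+c,\beta+c)$. This term becomes $\pi_c\,\kk_\alpha\kk_c\e_{A-c}\f_{B-c}\kk_c\kk_\beta\otimes\f_\beta\e_\alpha$ times $v$ to the power
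$$-\eu{\alpha+c}{A-c}-\eu{\beta+c}{B-c}-\eu{\alpha}{\beta+c}-\eu{\beta}{\alpha+c}=N-\eu{c}{A+B-2c}.$$
So the total contribution of the $R_{\alpha,\beta}$ to $\e_a\f_b$ is $\sum_{\alpha,\beta}v^N\kk_\alpha L_{A,B}\kk_\beta\otimes\f_\beta\e_\alpha$.

Next we expand the operator $R_{a,b}$ of $X\otimes Y$ by (\ref{E:tensor}). From (\ref{E:weight}) and its adjoint,
$$\f_{B-c}\kk_\beta\kk_\alpha\e_{A-c}=v^{\alpha\cdot(B-c)+\beta\cdot(A-c)}\,\kk_\alpha\f_{B-c}\e_{A-c}\kk_\beta.$$
Hence the term of index $(c,\alpha,\beta)$ is $\pi_c\,\kk_\alpha\f_{B-c}\e_{A-c}\kk_\beta\otimes\f_\beta\e_\alpha$ times $v$ to the power
\begin{multline*}
-\eu{a-c}{b}-\eu{b-c}{a}-\eu{\alpha}{A-c}-\eu{\beta}{B-c}+\alpha\cdot(B-c)+\beta\cdot(A-c)\\
=N-\eu{A-c}{B}-\eu{B-c}{A}.
\end{multline*}
So $R_{a,b}=\sum_{\alpha,\beta}v^N\kk_\alpha R_{A,B}\kk_\beta\otimes\f_\beta\e_\alpha$. Subtracting this from $\e_a\f_b$ gives the lemma.\fin

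\end{document}
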